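\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GD}{\Gamma_{\mathcal D}^\varepsilon}
\newcommand{\Oe}{O\big(|\varepsilon|^{1/2}\big)}
\newcommand{\Kb}{\overline K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}

\title[A fixed point proof of the narrow escape expansions]{A fixed point proof of the narrow escape expansions in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carillo, Leli\`evre, Normand and Vaes expanded, to all logarithmic orders, the exit rate and the exit probabilities of a quasi-stationary reflected Brownian motion leaving a planar domain through small windows. We give a short proof of both expansions, based on one contraction mapping. It also shows that their series for the exit rate converges, and that its sum is accurate up to a power of the window sizes.
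\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the \emph{narrow escape problem}, a diffusing particle is confined by a wall which reflects it everywhere but on a few small windows, and one asks when and through which window it leaves. For planar domains and a quasi-stationary initial law, Carillo, Leli\`evre, Normand and Vaes~\cite{CLNV} answered both questions by expansions of arbitrary order. This note gives a simpler proof of their two main theorems, under the same hypotheses and with the same coefficients.

Throughout, $\Omega\subset\R^2$ is a bounded connected open set of class $\mathcal C^\infty$, and $x^{(1)},\dots,x^{(N)}$ are distinct points of $\partial\Omega$. To $\eps\in(\R_+^*)^N$ correspond the windows
\[
\Gamma_k^\eps=\partial\Omega\cap B(x^{(k)},\eps_k),\qquad \GD=\bigcup_{k=1}^N\Gamma_k^\eps .
\]
We always take $|\eps|$ small. Asymptotic notation refers to $|\eps|\to0$, with no restriction on the ratios $\eps_j/\eps_k$.

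\subsection{Motivation: the exit event}

Run a reflected Brownian motion with generator $\Delta$ in $\Omega$ until the time $\tau$ at which it hits a window. If it starts from its quasi-stationary distribution, then $\tau$ is exponential and independent of the exit point. Its rate, and the probability of using the $k$-th window, are the numbers $\lambda_0^\eps$ and $Y_k^\eps$ defined below; see \cite[Theorem~1.1 and Proposition~1.3]{CLNSV}. This interpretation plays no role in the proofs.

\subsection{The quantities to be expanded}

Let $\lambda_0^\eps>0$ be the lowest eigenvalue of $-\Delta$ with Dirichlet conditions on $\GD$ and Neumann conditions elsewhere. It is the minimum of the Rayleigh quotient on $V^\eps=\{\phi\in H^1(\Omega):\phi|_{\GD}=0\}$. It is simple, and has an eigenfunction $u_0^\eps\in V^\eps$ which is positive in $\Omega$:
\begin{equation}\label{eq:weak}
\int_\Omega\nabla u_0^\eps\cdot\nabla\phi=\lambda_0^\eps\int_\Omega u_0^\eps\phi\qquad\text{for all }\phi\in V^\eps .
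\end{equation}
The flux $\mu^\eps=-\pi^{-1}\partial_nu_0^\eps$ is defined by
\begin{equation}\label{eq:mu}
\pi\int\phi\D\mu^\eps=\lambda_0^\eps\int_\Omega u_0^\eps\phi-\int_\Omega\nabla u_0^\eps\cdot\nabla\phi\qquad\text{for all Lipschitz }\phi:\overline\Omega\to\R .
\end{equation}
It is a positive measure (Lemma~\ref{lem:soft}), and the exit probabilities are
\[
Y_k^\eps=\frac{\mu^\eps(\Gamma_k^\eps)}{\mu^\eps(\partial\Omega)},\qquad k\in\llbracket1,N\rrbracket .
\]
They do not depend on the normalization of $u_0^\eps$. The expansion parameter is $K^\eps\in(\R_+^*)^N$, with $K_k^\eps=-1/\ln(\eps_k/2)$. Since $\eps_k\le2e^{-1/|K^\eps|}$,
\begin{equation}\label{eq:flat}
|\eps|^{1/2}=O\big(|K^\eps|^M\big)\qquad\text{for every }M.
\end{equation}
We will express $\lambda_0^\eps$ and $Y_k^\eps$ through analytic functions of $K^\eps$, up to $\Oe$. By~\eqref{eq:flat}, expansions of every order then come from Taylor's formula.

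\subsection{Related work and outline}

Ward, Henshaw and Keller~\cite{WHK} found, by matched asymptotics, that logarithmic series of this kind can be summed by solving one reduced problem with point singularities. This idea was applied to boundary windows in~\cite{PWPK,GW}, and our equation~\eqref{eq:fixed} is such a reduced problem. For interior holes, complete eigenvalue expansions are proved in~\cite{MNP}, and obtaining analytic dependence on $1/\ln\eps$ from an implicit equation is familiar from~\cite{DLM}. For windows, Ammari, Kalimeris, Kang and Lee~\cite{AKKL} represent the solution through the Neumann function and invert the logarithmic integral operator on each window. Delande, Leli\`evre, Nectoux and Normand~\cite{DLNN} use that method, and separately the one of~\cite{CLNV}, for a deterministic starting point. First order quasi-stationary results in other geometries appear in~\cite{LRS,CLNSV,Car}.

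The only earlier proof we know of the two theorems considered here is that of~\cite{CLNV}. It builds a quasimode order by order. To reach the exit probabilities it uses $N$ more quasimodes, each with one window closed, and derives a linear system whose determinant must be computed and bounded from below.

We work instead with the eigenfunction itself. As in~\cite{AKKL,DLNN}, we write it in terms of the potential of its flux. We do not solve for the flux: we only average the Dirichlet condition on each window against the arcsine law. By Fubini's theorem, the result depends on the flux only through its $N$ masses, up to $\Oe$. This is the classical reciprocity argument of potential theory, and its two inputs, the arcsine weight and the positivity of the flux, are also used in~\cite{CLNV}. The eigenvalue and the masses are then read off together from one approximate fixed point equation. No quasimode, determinant or inversion of an operator on the windows is needed, and no regularity of $u_0^\eps$ beyond $H^1$.

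Section~\ref{sec:fixed} derives and solves this equation. Sections~\ref{sec:time} and~\ref{sec:point} deduce Theorems~\ref{thm:time} and~\ref{thm:point}, which contain Theorems~3.3 and~4.6 of~\cite{CLNV}. Appendix~\ref{app} proves two elementary facts about the eigenfunction.

\section{Construction of the fixed point}\label{sec:fixed}

\subsection{Preliminaries}

We write $\langle\cdot\rangle$ for the mean over $\Omega$, $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, $\sigma$ for arc length and $n_x$ for the outward unit normal. The space of $\frac12$-H\"older functions is denoted by $\mathcal C^{1/2}$.

We use the classical theory of the Neumann problem \cite[Chapter~5, Section~7]{Tay}. If $g_0\in L^2(\Omega)$ and $g_1\in H^{1/2}(\partial\Omega)$ satisfy $\int_\Omega g_0=\int_{\partial\Omega}g_1\D\sigma$, then
\begin{equation}\label{eq:neumann}
\Delta w=g_0\ \text{ in }\Omega,\qquad\partial_nw=g_1\ \text{ on }\partial\Omega,\qquad\langle w\rangle=0
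\end{equation}
has a unique solution. The map $(g_0,g_1)\mapsto w$ is bounded into $H^2(\Omega)$, hence into $\mathcal C^{1/2}(\overline\Omega)$, and $w\in\mathcal C^\infty(\overline\Omega)$ if the data are smooth. Let $Tg$ be the solution for the data $(\langle g\rangle-g,0)$. Then $T:L^2(\Omega)\to\mathcal C^{1/2}(\overline\Omega)$ is bounded and $T1=0$.

The next lemma, proved in Appendix~\ref{app}, is all the a priori information we need.

\begin{lem}\label{lem:soft}
\begin{enumerate}[label=\alph*)]
\item Formula~\eqref{eq:mu} defines a finite positive measure $\mu^\eps$, concentrated on $\GD$.
\item We have $\lambda_0^\eps\to0$, and $u_0^\eps/\langle u_0^\eps\rangle\to1$ in $L^2(\Omega)$.
\end{enumerate}
\end{lem}

For $\phi\in\mathcal C^\infty(\overline\Omega)$, and $w$ defined and integrable both on $\Omega$ and on $\partial\Omega$, set
\[
[w,\phi]=\int_\Omega w\,\Delta\phi-\int_{\partial\Omega}w\,\partial_n\phi\D\sigma .
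\]
If $w\in H^1(\Omega)$, with its trace as boundary value, then $[w,\phi]=-\int_\Omega\nabla w\cdot\nabla\phi$. In particular, the solution of~\eqref{eq:neumann} satisfies
\begin{equation}\label{eq:green}
[w,\phi]=\int_\Omega g_0\phi-\int_{\partial\Omega}g_1\phi\D\sigma .
\end{equation}

\subsection{Study of the Neumann function}

We first recall the standard construction of the Neumann function with a pole on the boundary.

\begin{lem}\label{lem:G}
There is $R\in\mathcal C^{1/2}(\overline\Omega\times\partial\Omega)$, with $R(y,y)=0$, such that $G(x,y)=\ln|x-y|+R(x,y)$ satisfies, for all $y,y'\in\partial\Omega$ and $\phi\in\mathcal C^\infty(\overline\Omega)$,
\begin{gather}
[G(\cdot,y),\phi]=\pi\phi(y)-\pi\langle\phi\rangle,\label{eq:G}\\
\|G(\cdot,y)-G(\cdot,y')\|_2\le C|y-y'|^{1/2}.\label{eq:Gholder}
\end{gather}
\end{lem}

\begin{proof}
The kernel $\kappa(x,y)=n_x\cdot(x-y)/|x-y|^2$ extends smoothly to $\partial\Omega\times\partial\Omega$. Indeed, if $x$ and $y$ have nearby arc length coordinates $s$ and $t$, its numerator and denominator are both $(s-t)^2$ times a smooth function, which for the denominator does not vanish. Apply Green's formula on $\Omega\setminus B(y,\delta)$. The arc $\Omega\cap\partial B(y,\delta)$ has length $\pi\delta+o(\delta)$, so letting $\delta\to0$ gives
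\begin{equation}\label{eq:log}
\big[\ln|\cdot-y|,\phi\big]=\pi\phi(y)-\int_{\partial\Omega}\kappa(\cdot,y)\,\phi\D\sigma .
\end{equation}
For $\phi=1$ this says $\int_{\partial\Omega}\kappa(\cdot,y)\D\sigma=\pi$. Hence~\eqref{eq:neumann} has a solution $w_y$ for the data $(-\pi/|\Omega|,-\kappa(\cdot,y))$. As $\kappa$ is smooth, $y\mapsto w_y$ is Lipschitz into $\mathcal C^{1/2}(\overline\Omega)$. Thus $R(x,y)=w_y(x)-w_y(y)$ has the stated regularity, and~\eqref{eq:G} is the sum of~\eqref{eq:green} and~\eqref{eq:log}.

Finally, the inequality $\ln(1+t)\le\sqrt t$ gives
\[
\big|\ln|x-y|-\ln|x-y'|\big|^2\le|y-y'|\big(|x-y|^{-1}+|x-y'|^{-1}\big).
\]
Integrating over $x\in\Omega$ proves~\eqref{eq:Gholder}.
\end{proof}

Set $f_k=G(\cdot,x^{(k)})$. By construction, this is the function denoted by $f_k^0$ in~\cite{CLNV}. The parameters $K_k^\eps$ enter through the following computation.

\begin{lem}\label{lem:arcsine}
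Each $\Gamma_k^\eps$ carries a probability measure $\omega_k^\eps$, absolutely continuous with respect to $\sigma$, such that, uniformly in $y\in\Gamma_j^\eps$,
\[
\int G(x,y)\D\omega_k^\eps(x)=\Oe+
\begin{cases}
-1/K_k^\eps&\text{if }j=k,\\
f_j(x^{(k)})&\text{if }j\ne k.
\end{cases}
\]
\end{lem}

\begin{proof}
For $j\neq k$ any probability measure will do, since $G$ is $\mathcal C^{1/2}$ near $(x^{(k)},x^{(j)})$.

Let $c$ parametrize $\partial\Omega$ by arc length near $c(0)=x^{(k)}$. The signed distance to $x^{(k)}$, namely $t=s\,\big|\int_0^1c'(\theta s)\D\theta\big|$, is smooth in $s$ near $0$, with derivative $1$ there. Taking it as the parameter gives a smooth parametrization $\psi$ such that $\Gamma_k^\eps=\psi\big((-\eps_k,\eps_k)\big)$, and $|\psi(t)-\psi(t')|=|t-t'|(1+O(\eps_k))$ on this interval.

Let $\omega_k^\eps$ be the law of $\psi(\eps_k\cos\theta)$, with $\theta$ uniform on $(0,2\pi)$. We have
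\[
2|\cos\theta-\cos\alpha|=|e^{i\theta}-e^{i\alpha}|\,|e^{i\theta}-e^{-i\alpha}|
\qquad\text{and}\qquad\int_0^{2\pi}\ln|e^{i\theta}-1|\D\theta=0 .
\]
Therefore, for $y=\psi(\eps_k\cos\alpha)$,
\[
\int\ln|x-y|\D\omega_k^\eps(x)=\ln(\eps_k/2)+O(\eps_k).
\]
Moreover $R(x,y)=R(x,y)-R(y,y)=O(\eps_k^{1/2})$ for $x,y\in\Gamma_k^\eps$.
\end{proof}

\subsection{Study of $u_0^\eps$}

Consider the Banach space $X=\CC\times\CC^N\times\mathcal C^{1/2}(\overline\Omega;\CC)$ and the point
\[
z^\eps=(\lambda_0^\eps,b^\eps,v^\eps)\in X,\qquad\text{where}\quad b_k^\eps=\mu^\eps(\Gamma_k^\eps),\quad v^\eps=\lambda_0^\eps\,Tu_0^\eps .
\]

\begin{lem}\label{lem:rep}
The positive eigenfunction can be normalized so that
\begin{equation}\label{eq:rep}
u_0^\eps=1+v^\eps+\int G(\cdot,y)\D\mu^\eps(y)
\end{equation}
almost everywhere in $\Omega$ and $\sigma$-almost everywhere on $\partial\Omega$. With this normalization, $z^\eps\to0$ in $X$.
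\end{lem}

\begin{proof}
Start with $\langle u_0^\eps\rangle=1$. Taking $\phi=1$ in~\eqref{eq:mu} gives $\pi\mu^\eps(\partial\Omega)=\lambda_0^\eps|\Omega|$, so $z^\eps\to0$ by Lemma~\ref{lem:soft}. Call $W$ the integral in~\eqref{eq:rep}. The functions $G(\cdot,y)$ are bounded in $L^1(\Omega)$ and in $L^1(\partial\Omega)$, so $\langle W\rangle\to0$, and we may integrate~\eqref{eq:G} against $\mu^\eps$. Together with~\eqref{eq:green} and~\eqref{eq:mu}, this gives
\begin{align*}
[W,\phi]&=\pi\int\phi\D\mu^\eps-\lambda_0^\eps\int_\Omega\phi,\\
[v^\eps,\phi]&=\lambda_0^\eps\int_\Omega\phi-\lambda_0^\eps\int_\Omega u_0^\eps\phi,\\
[u_0^\eps,\phi]&=\pi\int\phi\D\mu^\eps-\lambda_0^\eps\int_\Omega u_0^\eps\phi .
\end{align*}
Put $c^\eps=1-\langle W\rangle$. Then $w=u_0^\eps-c^\eps-v^\eps-W$ has mean zero, and $[w,\phi]=0$ for all $\phi\in\mathcal C^\infty(\overline\Omega)$. Given arbitrary smooth $g_0$ and $g_1$, choose $\phi$ with $\Delta\phi-g_0$ constant and $\partial_n\phi=g_1$. We get $\int_\Omega wg_0=\int_{\partial\Omega}wg_1\D\sigma$, so $w$ vanishes almost everywhere on both $\Omega$ and $\partial\Omega$. It remains to divide $u_0^\eps$, and with it $\mu^\eps$ and $v^\eps$, by $c^\eps$, which tends to $1$.
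\end{proof}

We keep this normalization from now on. For $z=(\lambda,b,v)\in X$ and $K\in\CC^N$, define
\[
f(z)=v+\sum_{j=1}^Nb_jf_j\in L^2(\Omega),\qquad h_k(z)=1+v(x^{(k)})+\sum_{j\ne k}b_jf_j(x^{(k)}),
\]
and
\[
\Phi_K(z)=\bigg(\frac{\pi}{|\Omega|}\sum_{k=1}^NK_kh_k(z)-\lambda\langle f(z)\rangle,\ \ \big(K_kh_k(z)\big)_{1\le k\le N},\ \ \lambda\,Tf(z)\bigg)\in X .
\]
The central step is that $z^\eps$ is almost fixed by $\Phi_{K^\eps}$.

\begin{prop}\label{prop:approx}
For all $k\in\llbracket1,N\rrbracket$,
\begin{equation}\label{eq:bk}
b_k^\eps=K_k^\eps\Big(h_k(z^\eps)+\Oe\Big).
\end{equation}
Moreover, $\|z^\eps-\Phi_{K^\eps}(z^\eps)\|_X=\Oe$.
\end{prop}

\begin{proof}
Integrate~\eqref{eq:rep} against $\omega_k^\eps$. This is legitimate because $\omega_k^\eps$ is absolutely continuous, and the left-hand side gives $0$ by the Dirichlet condition. Since $G$ is bounded above and $\mu^\eps$ is positive, Tonelli's theorem lets us integrate in $x$ first. As $z^\eps$ is bounded in $X$, Lemma~\ref{lem:arcsine} yields
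\[
0=1+v^\eps(x^{(k)})+\sum_{j\ne k}b_j^\eps f_j(x^{(k)})-\frac{b_k^\eps}{K_k^\eps}+\Oe .
\]
This is~\eqref{eq:bk}. Next, \eqref{eq:rep} and~\eqref{eq:Gholder} show that $u_0^\eps-1=f(z^\eps)+\Oe$ in $L^2(\Omega)$. Insert this and~\eqref{eq:bk} into the exact identities
\[
\lambda_0^\eps=\frac{\pi}{|\Omega|}\sum_{k=1}^Nb_k^\eps-\lambda_0^\eps\langle u_0^\eps-1\rangle,\qquad v^\eps=\lambda_0^\eps\,T(u_0^\eps-1),
\]
the first of which is~\eqref{eq:mu} with $\phi=1$. This gives the estimate for the other two components.
\end{proof}

\subsection{Determination of the fixed point and of its coefficients}

\begin{lem}\label{lem:fixed}
There is a holomorphic map $K\mapsto z(K)=(\lambda(K),b(K),v(K))\in X$, defined near $0\in\CC^N$ and real for real $K$, such that $z(0)=0$,
\begin{equation}\label{eq:fixed}
z(K)=\Phi_K(z(K)),
\end{equation}
and
\begin{equation}\label{eq:close}
\|z^\eps-z(K^\eps)\|_X=\Oe .
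\end{equation}
\end{lem}

\begin{proof}
Every term of $\Phi_K(z)$ is either a bounded quadratic function of $z$, or some $K_k$ times a continuous affine function of $z$. So there is $C\ge1$ such that, whenever $\|z\|_X,\|z'\|_X\le r$,
\[
\|\Phi_K(0)\|_X\le C|K|,\qquad\|\Phi_K(z)-\Phi_K(z')\|_X\le C(|K|+r)\|z-z'\|_X .
\]
Take $r=1/(4C)$ and $|K|<r/(2C)$. Then $\Phi_K$ is a $\frac12$-contraction of the closed ball of radius $r$ into itself. Let $z(K)$ be its fixed point. The iterates $\Phi_K^n(0)$ are polynomials in $K$, real for real $K$ and zero at $K=0$. They converge to $z(K)$ uniformly in $K$, so $z$ is holomorphic.

By Lemma~\ref{lem:rep}, $z^\eps$ lies in the ball when $|\eps|$ is small. Hence
\[
\|z^\eps-z(K^\eps)\|_X\le\|z^\eps-\Phi_{K^\eps}(z^\eps)\|_X+\tfrac12\|z^\eps-z(K^\eps)\|_X,
\]
and~\eqref{eq:close} follows from Proposition~\ref{prop:approx}.
\end{proof}

Write the Taylor series of $z$, which converges absolutely near $0$, as
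\[
z(K)=\sum_{\gamma\in\N^N,\ |\gamma|\ge1}\big(a_\gamma,(b_{\gamma,k})_k,v_\gamma\big)K^\gamma .
\]
The coefficient of $K^\gamma$ in $\lambda(K)f(z(K))$ is
\[
F_\gamma=\sum_{\beta\le\gamma,\ 1\le|\beta|<|\gamma|}a_{\gamma-\beta}\Big(v_\beta+\sum_{j=1}^Nb_{\beta,j}f_j\Big).
\]
Let $(e_k)$ be the canonical basis. Comparing coefficients in~\eqref{eq:fixed}, we find $b_{\gamma,k}=0$ if $\gamma_k=0$, $b_{e_k,k}=1$, and
\begin{equation}\label{eq:rec}
\begin{gathered}
b_{\gamma+e_k,k}=v_\gamma(x^{(k)})+\sum_{j\ne k}b_{\gamma,j}f_j(x^{(k)}),\\
v_\gamma=TF_\gamma,\qquad a_\gamma=\frac\pi{|\Omega|}\sum_{k=1}^Nb_{\gamma,k}-\langle F_\gamma\rangle
\end{gathered}
\end{equation}
for $|\gamma|\ge1$. These relations determine all the coefficients by induction on $|\gamma|$. They are exactly the relations which define $a_\gamma$, $b_{\gamma,k}$ and $v_\gamma$ in \cite[Section~2]{CLNV}, so our coefficients coincide with those.

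\section{Mean exit time}\label{sec:time}

The mean exit time is $1/\lambda_0^\eps$, and the first component of the fixed point describes it.

\begin{thm}\label{thm:time}
The series $\lambda(K)=\sum_{|\gamma|\ge1}a_\gamma K^\gamma$, with coefficients given by~\eqref{eq:rec}, converges near $0$, and
\[
\lambda_0^\eps=\lambda(K^\eps)+\Oe .
\]
In particular, for every $M\ge1$,
\[
\lambda_0^\eps=\sum_{1\le|\gamma|\le M}a_\gamma(K^\eps)^\gamma+O\big(|K^\eps|^{M+1}\big).
\]
\end{thm}

\begin{proof}
The first assertion is contained in Lemma~\ref{lem:fixed}. The second follows from Taylor's formula and~\eqref{eq:flat}.
\end{proof}

\begin{rema}
With $\Kb=\sum_kK_k$, the relations~\eqref{eq:rec} give
\[
\lambda(K)=\frac\pi{|\Omega|}\Big(\Kb+\sum_{k}\sum_{j\ne k}K_kK_jf_j(x^{(k)})-\Kb\sum_jK_j\langle f_j\rangle\Big)+O(|K|^3).
\]
Thus $\lambda_0^\eps=O(|K^\eps|)$. By the min-max principle, all other eigenvalues are at least the first nonzero Neumann eigenvalue of $\Omega$. This recovers \cite[Theorem~3.1]{CLNV} as well.
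\end{rema}

\section{Law of the first exit point}\label{sec:point}

The exit probabilities come from the second component, by a division of power series. Put
\[
B_{k,n}(K)=\sum_{|\gamma|=n}b_{\gamma,k}K^\gamma,\qquad S_n=\sum_{k=1}^NB_{k,n},
\]
so that $B_{k,1}=K_k$ and $S_1=\Kb$. For $q\ge0$, define
\begin{equation}\label{eq:P}
P_{k,q}=\Kb^{\,q}B_{k,q+1}-\sum_{i=0}^{q-1}\Kb^{\,q-1-i}S_{q+1-i}P_{k,i},\qquad y_{k,q}=\frac{P_{k,q}}{\Kb^{\,q+1}} .
\end{equation}
By induction, $P_{k,q}$ is a homogeneous polynomial of degree $2q+1$.

\begin{thm}\label{thm:point}
Let $k\in\llbracket1,N\rrbracket$ and $M\ge1$.
\begin{enumerate}[label=\alph*)]
\item We have
\[
Y_k^\eps=\frac{b_k(K^\eps)}{\sum_{j=1}^Nb_j(K^\eps)}\Big(1+\Oe\Big).
\]
\item We have $y_{k,0}(K)=K_k/\Kb$, $y_{k,q}(K^\eps)=O(|K^\eps|^q)$, and
\[
Y_k^\eps=\sum_{q=0}^{M-1}y_{k,q}(K^\eps)+O\big(|K^\eps|^M\big).
\]
\item Let $p$ be any homogeneous polynomial, of degree $d$, which is divisible by $\Kb$ and has no zero in $(\R_+^*)^N$. There are homogeneous polynomials $Q^{(k)}_{m,q}$ of degree $d(m+1)+q$, computable from~\eqref{eq:rec} and~\eqref{eq:P}, such that
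\[
Y_k^\eps=\sum_{q=0}^{M-1}\sum_{m=0}^q\frac{Q^{(k)}_{m,q}(K^\eps)}{p(K^\eps)^{m+1}}+O\big(|K^\eps|^M\big),
\]
and the term of index $q$ equals $y_{k,q}(K^\eps)$.
\end{enumerate}
\end{thm}

Theorem~4.6 of~\cite{CLNV} is stated with an explicit denominator $p_M$, homogeneous of degree $(M+1)N$. Its formula displays it as $\Kb^N$ times a nonzero polynomial with nonnegative coefficients. That theorem is therefore item~c) with $p=p_M$, its assertions on the leading term and on the size of each term being those of item~b).

\begin{proof}
By~\eqref{eq:fixed}, $b_k(K^\eps)=K_k^\eps h_k(z(K^\eps))$, where $h_k(z(K^\eps))\to1$. In particular $b_k(K^\eps)\ge K_k^\eps/2>0$. Comparing with~\eqref{eq:bk} and using~\eqref{eq:close}, we obtain
\[
b_k^\eps=b_k(K^\eps)\Big(1+\Oe\Big).
\]
Since $Y_k^\eps=b_k^\eps/\sum_jb_j^\eps$, this proves~a).

For~b), take $K=K^\eps$. Its entries are positive, so $\Kb\ge|K|$ and $y_{k,q}=O(|K|^q)$. Dividing~\eqref{eq:P} by $\Kb^{\,q}$ gives $\sum_{i=0}^qS_{q+1-i}\,y_{k,i}=B_{k,q+1}$. Hence, by Taylor's formula,
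\[
\Big(\sum_{j=1}^Nb_j(K)\Big)\sum_{q=0}^{M-1}y_{k,q}=\sum_{n=1}^MB_{k,n}+O\big(|K|^{M+1}\big)=b_k(K)+O\big(|K|^{M+1}\big).
\]
Divide by $\sum_jb_j(K)\ge|K|/2$, and conclude with~a) and~\eqref{eq:flat}.

For~c), take $Q^{(k)}_{q,q}=P_{k,q}\,(p/\Kb)^{q+1}$, of degree $2q+1+(d-1)(q+1)=d(q+1)+q$, and $Q^{(k)}_{m,q}=0$ for $m<q$.
\end{proof}

\begin{rema}
The error in item~a) is relative. It thus gives an equivalent of $Y_k^\eps$ even when $K_k^\eps$ is smaller than every power of $|K^\eps|$, a regime in which the remainder in item~b) may exceed all the terms.
\end{rema}

\appendix

\section{Proof of Lemma~\ref{lem:soft}}\label{app}

Both arguments are standard: a truncation, as in Kato's inequality, and the fact that a point has zero capacity in the plane. Write $u=u_0^\eps$ and $\lambda=\lambda_0^\eps$, and normalize by $\langle u\rangle=1$.

For $y\in\partial\Omega$ and $0<r<1$, let $\chi_{y,r}$ be the Lipschitz function equal to $1$ on $B(y,r)$, equal to $0$ outside $B(y,\sqrt r)$, and affine in $\ln|x-y|$ in between. Then $\|\chi_{y,r}\|_2^2\le\pi r$ and $\|\nabla\chi_{y,r}\|_2^2\le4\pi/|\ln r|$, so $\chi_{y,r}\to0$ in $H^1(\Omega)$ as $r\to0$.

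\begin{proof}[Proof of item a)]
Let $L(\phi)$ be the right-hand side of~\eqref{eq:mu}. Let $\phi\ge0$ be Lipschitz and, for $\delta>0$, put $\theta_\delta=\min(u/\delta,1)$. Then $\phi\theta_\delta\in V^\eps$, and~\eqref{eq:weak} gives
\[
\int_\Omega\theta_\delta\,\big(\lambda u\phi-\nabla u\cdot\nabla\phi\big)=\frac1\delta\int_{\{u<\delta\}}\phi\,|\nabla u|^2\ge0 .
\]
Since $u>0$ in $\Omega$, letting $\delta\to0$ shows that $L(\phi)\ge0$. Consequently $|L(\phi)|\le L(1)\sup|\phi|$ for every Lipschitz $\phi$, and the Riesz representation theorem provides a finite positive measure $\mu^\eps$ on $\overline\Omega$ satisfying~\eqref{eq:mu}.

By~\eqref{eq:weak}, $L$ vanishes at $\phi=\operatorname{dist}(\cdot,\GD)$, so $\mu^\eps$ is concentrated on the closure of $\GD$. It does not charge an endpoint $y$ of a window, because $\pi\mu^\eps(\{y\})\le L(\chi_{y,r})\to0$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of item b)]
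For small $|\eps|$, the function $1-\sum_k\chi_{x^{(k)},\eps_k}$ belongs to $V^\eps$, and it tends to $1$ in $H^1(\Omega)$. Its Rayleigh quotient tends to $0$, hence so does $\lambda$. The Poincar\'e--Wirtinger inequality gives
\[
\|u-1\|_2^2\le C\|\nabla u\|_2^2=C\lambda\big(|\Omega|+\|u-1\|_2^2\big),
\]
and therefore $\|u-1\|_2\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKL} H.~Ammari, K.~Kalimeris, H.~Kang and H.~Lee, \emph{Layer potential techniques for the narrow escape problem}, J. Math. Pures Appl. \textbf{97} (2012), 66--84.

\bibitem{Car} L.~Carillo, \emph{Narrow escape problems beyond spherical holes: slits and tubes}, arXiv:2610.26514 (2026).

\bibitem{CLNSV} L.~Carillo, T.~Leli\`evre, T.~Normand, G.~Stoltz and U.~Vaes, \emph{The narrow escape problem in arbitrary dimension}, arXiv:2608.02212 (2026).

\bibitem{CLNV} L.~Carillo, T.~Leli\`evre, T.~Normand and U.~Vaes, \emph{A spectral approach to the narrow escape problem in two-dimensional domains}, arXiv:2608.05007 (2026).

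\bibitem{DLM} M.~Dalla Riva, M.~Lanza de Cristoforis and P.~Musolino, \emph{Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, 2021.

\bibitem{DLNN} L.~Delande, T.~Leli\`evre, B.~Nectoux and T.~Normand, \emph{The two-dimensional narrow escape problem with deterministic initial condition: mean escape time and escape location probabilities}, arXiv:2610.32829 (2026).

\bibitem{GW} D.~S.~Grebenkov and M.~J.~Ward, \emph{Competition of small targets in planar domains: from Dirichlet to Robin and Steklov boundary condition}, arXiv:2509.26367 (2025).

\bibitem{LRS} T.~Leli\`evre, M.~Rachid and G.~Stoltz, \emph{A spectral approach to the narrow escape problem in the disk}, preprint (2024).

\bibitem{MNP} V.~G.~Maz'ya, S.~A.~Nazarov and B.~A.~Plamenevskii, \emph{Asymptotic expansions of the eigenvalues of boundary value problems for the Laplace operator in domains with small holes}, Math. USSR-Izv. \textbf{24} (1985), 321--345.

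\bibitem{PWPK} S.~Pillay, M.~J.~Ward, A.~Peirce and T.~Kolokolnikov, \emph{An asymptotic analysis of the mean first passage time for narrow escape problems. Part~I: Two-dimensional domains}, Multiscale Model. Simul. \textbf{8} (2010), 803--835.

\bibitem{Tay} M.~E.~Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\bibitem{WHK} M.~J.~Ward, W.~D.~Henshaw and J.~B.~Keller, \emph{Summing logarithmic expansions for singularly perturbed eigenvalue problems}, SIAM J. Appl. Math. \textbf{53} (1993), 799--828.

\end{thebibliography}

\end{document}
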